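\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\trace}{trace}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{On conditional moments given lower-dimensional projections:\\
a short proof via characteristic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a typical low-dimensional projection, many high-dimensional random
vectors have nearly linear conditional means and nearly constant conditional
variances. Steinberger and Leeb \cite{SL} established this with non-asymptotic
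error bounds. We give a short and self-contained proof of their theorem in its
full strength. Fourier inversion reduces the problem to a single Gaussian
direction, where it is solved by expanding the exponential of one real random
variable. The argument also yields polynomial error bounds without additional
tail conditions.
\end{abstract}

\section{Introduction}

\subsection{Informal summary}

Linear conditional means and constant conditional variances are standard
assumptions in regression and in sufficient dimension reduction. Taken
literally, they are restrictive: if conditional means are linear for every
projection, the distribution is already elliptical \cite{Eaton}. In high
dimensions, however, they hold approximately for most projections. Hall and Li
\cite{HL} discovered this for conditional means, and Leeb \cite{Leeb} extended
it to conditional variances given one variable. Steinberger and Leeb
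\cite[Theorem~2.1]{SL} allowed for several conditioning variables and obtained
bounds that hold in each fixed dimension.

The only proof of the last result that we know of is the original one. It
derives the joint density of several `rotational clones', expands the
determinant and the inverse of a Gram matrix that appear in this density,
controls negative moments of the determinant, and compares the resulting terms
with their Gaussian counterparts. Several terms that are not small must then
be shown to cancel.

We avoid these steps by working with Fourier transforms. A frequency is a
single vector, however many conditioning variables there are. After averaging
over its direction, the place of the density of the clones is taken by
$e^{-r^2Y/2}$, where $Y$ is one real random variable. And no cancellations need
to be tracked, because we keep the factors $ZZ'-I_d$ centered throughout.

The rest of this section fixes notation and describes the argument and its
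sources. Section~\ref{sec:results} states the theorem, Section~\ref{sec:ext}
records two by-products, and Section~\ref{sec:proof} contains the proof. Two
elementary computations are carried out in Appendix~\ref{app:B}.

\subsection{Outline of results}

Throughout, $Z$ is a random $d$-vector with a Lebesgue density, with $\E Z=0$
and with $\E ZZ'=I_d$. For $1\le p<d$, let $\mathcal V_{d,p}$ be the set of
$d\times p$ matrices with orthonormal columns, and let $\nu_{d,p}$ be the
uniform distribution on it. We write $\|\cdot\|$ for the Euclidean and the
spectral norm, real or complex, and $A^*$ for the conjugate transpose of $A$.
The goal is to bound
\begin{align}
&\sup_{B\in\G}\P\Big(\big\|\E[Z\mid B'Z]-BB'Z\big\|>t\Big)
\qquad\text{and}\label{mean}\\
&\sup_{B\in\G}\P\Big(\big\|\E[ZZ'\mid B'Z]-(I_d-BB'+BB'ZZ'BB')\big\|>t\Big)
\label{variance}
\end{align}
for a set $\G\subseteq\mathcal V_{d,p}$ of nearly full measure. Both quantities
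are controlled by the parts of $\E[Ze^{iu'Z}]$ and of
$\E[(ZZ'-I_d)e^{iu'Z}]$ that are orthogonal to $u$. For Gaussian $u$, we compute
the mean of the second (respectively fourth) Schatten power of these two
objects up to a small error. We then find that the part along $u$ accounts
for all of it, so that the orthogonal part is small.

Several ingredients come from earlier work. Writing powers of an expectation
by means of independent copies, and subtracting a known component from a
squared norm, are devices of \cite{HL}; the former goes back to Hoeffding
\cite{Hoeffding}. The use of the trace of a fourth power, and the sorting of
monomials in the Gram matrix by their linear factors, are due to \cite{Leeb}.
The truncation of $B'Z$ and the final use of Markov's inequality follow
\cite{SL}. Averaging characteristic functions over a Gaussian direction is the
method of Diaconis and Freedman \cite{DF}, and the link between linear
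conditional means and the gradient of the characteristic function underlies
\cite{Eaton}. In work on the unconditional distribution of projections, Fresen
\cite{Fresen} uses Fourier inversion on a random subspace, and Bobkov,
Chistyakov and G\"otze \cite[Section~5]{BCG} bound the Hilbert--Schmidt norm of
the same centered Hessian that we use. No result from any of these papers is
needed below.

\section{Results}\label{sec:results}

Let $Z_1,\dots,Z_k$ be i.i.d.\ copies of $Z$, and set
\[
W=(Z_i'Z_j/d)_{i,j=1}^k-I_k,\qquad U=\sqrt d\,\|W\|.
\]
A monomial of degree $g$ is a product of $g$ entries of $W$, where $W_{ij}$ and
$W_{ji}$ are identified. An entry that occurs exactly once is a linear factor.
The monomial involves the index $j$ if $j$ is a subscript of one of its
factors. The following are the conditions of \cite{SL}, with constants
$\eps\in[0,1/2]$, $\alpha\ge1$, $\beta>0$, $\xi\in(0,1/2]$ and $D\ge1$.

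\begin{enumerate}
\item[\textbf{(b1)}]
\begin{enumerate}
\item[(a)] $\E U^{2k+1+\eps}\le\alpha$.
\item[(b)] Let $G$ be a monomial of degree $g\le2k$. If $G$ has a linear factor,
then $|d^{g/2}\E G|\le\beta d^{-\xi}$. If $G$ is a product of squares of
distinct off-diagonal entries, then $|d^{g/2}\E G-1|\le\beta d^{-\xi}$.
\item[(c)] Let $2\le h<g\le k$, let $G=W_{12}W_{23}\cdots W_{g1}$, and let $H$ be
a monomial of degree $h$ that involves each of $1,\dots,g$. Then
$|d^g\E GH|\le\beta d^{-\xi}$.
\end{enumerate}
\item[\textbf{(b2)}] For each orthogonal $d\times d$ matrix $R$, the first
$d-k+1$ components of $RZ$ have a joint density bounded by
$\binom d{k-1}^{1/2}D^{d-k+1}$.
\end{enumerate}

\begin{theorem}[Steinberger and Leeb]\label{thm}
Set $\eta=\min\{\xi,\eps/2+1/4,1/2\}$. There are absolute constants $g_1,g_2$,
and constants $\kappa_1,\kappa_2$ depending only on $\alpha$ and $\beta$, such
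that the following holds for all $p<d$ and $\tau\in(0,1)$.
\begin{enumerate}
\item[(i)] Assume \textup{(b1)(a--b)} and \textup{(b2)} with $k=2$. Set
$\xi_1=\eta/3$ and $\gamma_1=\max\{g_1,6+2\log(2D\sqrt{\pi e})\}$. Then there is
a Borel set $\G\subseteq\mathcal V_{d,p}$ such that, for every $t>0$,
\[
\eqref{mean}\le\frac{d^{-\tau\xi_1}}t+\frac{\gamma_1}{1-\tau}\,
\frac p{3\xi_1\log d},\qquad
\nu_{d,p}(\G^c)\le\kappa_1\,
d^{-\tau\xi_1\left(1-\frac{\gamma_1}\tau\frac p{\xi_1\log d}\right)}.
\]
\item[(ii)] Assume \textup{(b1)(a--c)} and \textup{(b2)} with $k=4$. Set
$\xi_2=\eta/5$ and $\gamma_2=\max\{g_2,10+4\log(2D\sqrt{\pi e})\}$. Then there
is a Borel set $\G\subseteq\mathcal V_{d,p}$ such that, for every $t>0$,
\[
\eqref{mean},\,\eqref{variance}\le\frac{d^{-\tau\xi_2}}t+
\frac{\gamma_2}{1-\tau}\,\frac p{5\xi_2\log d},\qquad
\nu_{d,p}(\G^c)\le2\kappa_2\,
d^{-\tau\xi_2\left(1-\frac{\gamma_2}\tau\frac p{\xi_2\log d}\right)}.
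\]
\item[(iii)] In both cases, $\G=\G(Z)$ can be chosen so that $\G O=\G$ and
$\G(RZ)=R\,\G(Z)$ for all orthogonal matrices $O$ of order $p$ and $R$ of
order $d$.
\end{enumerate}
\end{theorem}

From now on, $C\ge1$ denotes an absolute constant and $\kappa\ge1$ a constant
that depends only on $\alpha$ and $\beta$. Both may change from one occurrence
to the next.

\section{Examples and extensions}\label{sec:ext}

\subsection{Examples}

The proof uses less than the theorem assumes. It works with $\eta=\xi$ whatever
the value of $\eps$, and the bounds in (i) and (ii) need (b2) only for $R=I_d$.
For part (i), condition (b1) can be replaced by $\E U^3\le\alpha$, and one can
then take $\eta=1/2$.

Suppose, for example, that $Z$ has independent components with uniformly
bounded densities and sixth moments. Each entry of $\sqrt d\,W$ is then a
normalized sum of independent centered variables with bounded third absolute
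moments, and $\E U^3$ is bounded by the Marcinkiewicz--Zygmund inequality. Hence
the bounds in part (i) hold with $\xi_1=1/6$. In \cite[Example~3.1]{SL}, twelve
moments are used for this conclusion.

\subsection{Improved bounds}

The bounds on \eqref{mean} and \eqref{variance} contain a term of order
$p/\log d$. For sub-Gaussian $Z$, it is shown in \cite[Section~3.2]{SL} how to
replace this term by a negative power of $d$. Our argument gives polynomial
bounds without that assumption; the proof is in Appendix~\ref{app:A}.

\begin{proposition}\label{prop:poly}
Let $k=2$ under the assumptions of Theorem~\ref{thm}(i), or $k=4$ under those
of Theorem~\ref{thm}(ii), and set $\zeta=\xi/(2k+2)$. If $d\ge64p$, there is a
Borel set $\G$ with $\nu_{d,p}(\G^c)\le\kappa(CD)^pd^{-\zeta}$ for which
\eqref{mean}, and also \eqref{variance} if $k=4$, is at most
$\max\{1,1/t\}\,d^{-\zeta}$ for every $t>0$.
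\end{proposition}

\section{Proof of Theorem~\ref{thm}}\label{sec:proof}

We treat $k=2$ and $k=4$ together. Write $v_n(M)$ for the volume of a ball of
radius $M$ in $\R^n$. Integrating $\exp((M^2-\|x\|^2)/(2\sigma))$ over $\R^n$,
and then choosing $\sigma=M^2/n$, gives
\begin{equation}\label{vol}
v_n(M)\le(2\pi\sigma)^{n/2}e^{M^2/(2\sigma)}\quad\text{for all }\sigma>0,
\qquad v_n(M)\le(2\pi eM^2/n)^{n/2}.
\end{equation}
Condition (b2) will be used only for $d\ge64$, and only through the bound
\begin{equation}\label{sb}
\P(\|Z-z\|^2\le dy)\le(150D^2y)^{d/4}\qquad(z\in\R^d,\ y>0).
\end{equation}
To obtain it, set $n=d-k+1\ge d/2$. The first $n$ components of $Z$ have a
density bounded by $(2D)^n$, so the probability is at most
$(2D)^nv_n(\sqrt{dy})\le(16\pi eD^2y)^{n/2}$. It is also at most one, and
\eqref{sb} follows.

\subsection{One crucial bound}

For $u\in\R^d\setminus\{0\}$, set $Q_u=I_d-uu'/\|u\|^2$ and
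\begin{align*}
A_2(u)&=\E[Ze^{iu'Z}],& a_2(u)&=\|Q_uA_2(u)\|,\\
A_4(u)&=\E[(ZZ'-I_d)e^{iu'Z}],& a_4(u)&=\|Q_uA_4(u)Q_u\|.
\end{align*}
The functions $a_k$ are continuous, so that
\[
J_k(B)=\int_{\R^p}a_k(Bs)\,ds
\]
defines a Borel function from $\mathcal V_{d,p}$ to $[0,\infty]$.

\begin{proposition}\label{prop:J}
Let $d\ge64p$ and assume \eqref{sb}. Suppose either that $k=2$ and
$\E U^3\le\alpha$, or that $k=4$ and \textup{(b1)} holds. Then
\[
\int J_k^k\,d\nu_{d,p}\le\kappa\,(CD)^{kp}\,d^{-\xi},
\]
where $\xi$ may be taken to be $1/2$ if $k=2$.
\end{proposition}

The assumptions of the proposition for $k=4$ imply those for $k=2$, because
passing to a submatrix of $W$ does not increase its norm. We first show how the
proposition gives the theorem.

Fix $B$, and set $X=B'Z$, $Q=I_d-BB'$ and
\[
\delta_2=Q\,\E[Z\mid X],\qquad \delta_4=Q\,\E[ZZ'-I_d\mid X]\,Q.
\]
Since $Z=BX+QZ$, the vector in \eqref{mean} is $\delta_2$, and the matrix in
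\eqref{variance} is $\Delta=\delta_4+\delta_2X'B'+BX\delta_2'$. Regard $\delta_k$
as a function of $X$, and let $f$ be a density of $X$. The Fourier transform of
the integrable function $\delta_kf$ at $s$ is $\E[\delta_ke^{is'X}]$, which
equals $QA_2(Bs)$ or $QA_4(Bs)Q$, respectively. Its norm is at most $a_k(Bs)$,
because $Q=QQ_{Bs}=Q_{Bs}Q$. Fourier inversion therefore gives
\[
\|\delta_k(x)\|f(x)\le(2\pi)^{-p}J_k(B)\qquad\text{for almost all }x\in\R^p.
\]
For $k=2$, set $\rho_B=\|\delta_2\|$ and $J=J_2$. For $k=4$, set
$\rho_B=\max\{\|\delta_2\|,\|\Delta\|\}$ and $J=J_2+J_4$. We integrate the
preceding bound over $\|x\|\le M$, where $M\ge1$, and note that
$\rho_B\le2M(\|\delta_2\|+\|\delta_4\|)$ there. Markov's inequality yields
\begin{equation}\label{trunc}
\P(\rho_B>t)\le\frac{2M\,v_p(M)}{(2\pi)^p}\,\frac{J(B)}t+\P(\|B'Z\|>M).
\end{equation}
By \eqref{vol} with $\sigma=1$ and by $2M\le e^{M^2}$, the first fraction is at
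most $e^{2M^2}$. By $\E\|B'Z\|^2=p$, the last term is at most $p/M^2$.

Now let $C_0$ be the constant $C$ of Proposition~\ref{prop:J}, and take
$g_1=g_2=32+4\log C_0$. Write $(\lambda,\gamma)$ for $(\xi_1,\gamma_1)$ if $k=2$
and for $(\xi_2,\gamma_2)$ if $k=4$. Then $\eta=(k+1)\lambda\le\xi$ and
$\gamma\ge k\log D$. With
\[
M^2=(1-\tau)\,\eta\,(\log d)/\gamma,
\]
the claims of parts (i) and (ii) follow from
\begin{equation}\label{goal}
\sup_{B\in\G}\P(\rho_B>t)\le\frac{d^{-\tau\lambda}}t+\frac p{M^2},
\qquad \nu_{d,p}(\G^c)\le\kappa\,e^{\gamma p}d^{-\tau\lambda}.
\end{equation}
If $M^2\le p$, these hold for $\G=\mathcal V_{d,p}$. Otherwise $M>1$ and
$p<M^2\le d/64$, and we take
\[
\G=\{B:\ e^{2M^2}J(B)\le d^{-\tau\lambda}\}.
\]
The first bound in \eqref{goal} follows from \eqref{trunc}. For the second, we
apply Markov's inequality and Proposition~\ref{prop:J} to $J_2^2$, and also to
$J_4^4$ if $k=4$. Because $e^{2M^2}d^{\tau\lambda}\ge1$, we get
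\[
\nu_{d,p}(\G^c)\le\kappa\,e^{2kM^2}C_0^{kp}D^{kp}\,d^{k\tau\lambda-\eta}
\le\kappa\,e^{\gamma M^2}e^{\gamma p}\,d^{k\tau\lambda-\eta}
=\kappa\,e^{\gamma p}d^{-\tau\lambda}.
\]
Here we used $p<M^2$, $2k+k\log C_0\le\gamma$ and
$e^{\gamma M^2}=d^{(1-\tau)\eta}$. Finally, $J(B)$ does not change if $B$ is
replaced by $BO$, or if $(Z,B)$ is replaced by $(RZ,RB)$. This gives part (iii).

It remains to prove Proposition~\ref{prop:J}, whose assumptions are in force
for the rest of this section.

\subsection{Passing to a single Gaussian direction}

Let $V\sim N(0,I_d/d)$ be independent of everything else. Then $\theta=V/\|V\|$
is uniform on the unit sphere and independent of $\|V\|$. Set
\[
y_0=\frac1{300D^2},\qquad r_0^2=\frac{8p}{y_0},\qquad
w(r)=\min\{1,(r_0/r)^{8p}\}.
\]
From $e^{-x}\le\min\{1,(4p/x)^{4p}\}$ for $x>0$, we obtain for $r,y>0$ that
\begin{equation}\label{weight}
e^{-r^2y/2}\le w(r)\max\{1,(y_0/y)^{4p}\},
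\qquad\text{and in particular}\qquad e^{-r^2/4}\le w(r).
\end{equation}

\begin{proposition}\label{prop:a}
For every $r>0$, we have $\E\,a_k(rV)^k\le\kappa\,d^{-\xi}w(r)$.
\end{proposition}

To deduce Proposition~\ref{prop:J}, set $\bar a(r)=(\E\,a_k(r\theta)^k)^{1/k}$
and $I=\int_{\R^p}\bar a(\|s\|)\,ds$. Under $\nu_{d,p}$, the vector $Bs$ is
distributed as $\|s\|\theta$. Minkowski's integral inequality thus gives
$(\int J_k^k\,d\nu_{d,p})^{1/k}\le I$. Jensen's inequality gives
$\E\|V\|^{-p}\ge1$. Rescaling $s$ by $\|V\|$, and using Jensen's inequality once
more, we find
\[
I\le I\,\E\|V\|^{-p}=\int_{\R^p}\E\,\bar a(\|s\|\,\|V\|)\,ds
\le\int_{\R^p}\big(\E\,a_k(\|s\|V)^k\big)^{1/k}ds
\le(\kappa d^{-\xi})^{1/k}\int_{\R^p}w(\|s\|)^{1/4}ds.
\]
In polar coordinates, the last integral equals $2v_p(r_0)$, which is at most
$(CD)^p$ by \eqref{vol}. So it suffices to prove Proposition~\ref{prop:a}.

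\subsection{Splitting off the radial part}

Fix $r>0$, and abbreviate $A=A_k(rV)$. Its radial part is $b=\theta'A$ if $k=2$,
and $b=\theta'A\theta$ if $k=4$. We have
\begin{equation}\label{pinch}
a_k(rV)^k\le\trace\big[(AA^*)^{k/2}\big]-|b|^k.
\end{equation}
For $k=2$, this is Pythagoras' theorem. For $k=4$, choose complex unit vectors
$v_1,v_2$ orthogonal to $\theta$ with $|v_1^*Av_2|=a_4(rV)$. In an orthonormal
basis that begins with $\theta$ and $v_1$, the first two diagonal entries of
$AA^*$ are $\|A^*\theta\|^2\ge|b|^2$ and $\|A^*v_1\|^2\ge a_4(rV)^2$. And the trace
of $(AA^*)^2$ is the sum of the squared moduli of all entries of $AA^*$.

The two terms on the right of \eqref{pinch} turn out to have nearly the same
mean, namely $\mu^k$ for
\[
\mu=r^{k/2}e^{-r^2/2}.
\]
For the radial part, this needs only a one-dimensional Gaussian integral; see
Appendix~\ref{app:B}.

\begin{lemma}\label{lem:radial}
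We have $\E|b|^k\ge\mu^k-\kappa\,d^{-1/2}w(r)$.
\end{lemma}

Proposition~\ref{prop:a} therefore follows once we show that
\begin{equation}\label{upper}
\E\trace\big[(AA^*)^{k/2}\big]\le\mu^k+\kappa\,d^{-\xi}w(r).
\end{equation}

\subsection{Expanding the exponential}

Set $Y=\|\sum_{j=1}^k(-1)^jZ_j\|^2/d$ and
\[
T=Z_1'Z_2,\quad m=1\quad\text{if }k=2;\qquad
T=\trace\prod_{j=1}^4(Z_jZ_j'-I_d),\quad m=4\quad\text{if }k=4.
\]
Write the $k$ factors $A$ and $A^*$ as expectations over $Z_1,\dots,Z_k$, and
integrate out $V$. This gives
\begin{equation}\label{replica}
\E\trace\big[(AA^*)^{k/2}\big]
=\E\Big[T\exp\Big(-irV'\sum_{j=1}^k(-1)^jZ_j\Big)\Big]
=\E\big[Te^{-r^2Y/2}\big].
\end{equation}
We expand the exponential in powers of
\[
L=\frac{k-Y}2=-\frac12\sum_{i,j=1}^k(-1)^{i+j}W_{ij},
\qquad\text{where }|L|\le\frac{2U}{\sqrt d}.
\]
The next lemma, also proved in Appendix~\ref{app:B}, is the only place where
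(b1)(b--c) is used.

\begin{lemma}\label{lem:moments}
We have $|T|\le Cd^{m/2}(1+U)^m$. Moreover,
\[
\big|\E[TL^j]/j!-\mathbf 1\{j=m\}\big|\le\kappa\,d^{-\xi}
\qquad\text{for }j=0,\dots,m.
\]
\end{lemma}

Define the remainder $\mathcal R$ by
\begin{equation}\label{taylor}
e^{-r^2Y/2}=e^{-kr^2/2}\sum_{j=0}^m\frac{r^{2j}L^j}{j!}+\mathcal R.
\end{equation}
Multiply the first term on the right by $T$ and take expectations. By
Lemma~\ref{lem:moments} and \eqref{weight}, the result differs from
$r^{2m}e^{-kr^2/2}=\mu^k$ by at most $\kappa d^{-\xi}w(r)$.

For the remainder, we claim that
\begin{equation}\label{rem}
|\mathcal R|\le Cw(r)\big(|L|^{m+1}+(y_0/Y)^{d/16}\big).
\end{equation}
If $Y\ge1$, Lagrange's formula gives
$|\mathcal R|\le r^{2m+2}|L|^{m+1}e^{-r^2/2}\le C|L|^{m+1}w(r)$. If $Y<1$, then
$2L>1$, so the first term on the right of \eqref{taylor} is at most
$CL^{m+1}w(r)$. By \eqref{weight} and $4p\le d/16$, the left side of
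\eqref{taylor} is then at most $w(r)\big((2L)^{m+1}+(y_0/Y)^{d/16}\big)$. This
proves \eqref{rem}.

Since $\E U^{2m+1}\le\alpha$, the bounds on $|T|$ and $|L|$ give
\[
\E\big[|T|\,|L|^{m+1}\big]\le\kappa\,d^{-1/2}
\qquad\text{and}\qquad \E T^2\le\kappa\,d^4.
\]
Conditioning on $Z_2,\dots,Z_k$ and using \eqref{sb}, we see that
$\P(2y_0/Y\ge x)\le x^{-d/4}$ for $x>0$. Hence $\E(2y_0/Y)^{d/8}\le2$, and the
Cauchy--Schwarz inequality gives
\[
\E\big[|T|(y_0/Y)^{d/16}\big]\le\kappa\,d^2\,2^{-d/16}\le\kappa\,d^{-1/2}.
\]
Thus $\E|T\mathcal R|\le\kappa d^{-1/2}w(r)$. In view of \eqref{replica} and
$\xi\le1/2$, we have established \eqref{upper}, and with it
Theorem~\ref{thm}. \qed

\appendix

\section{Proofs for Section~\ref{sec:ext}}\label{app:A}

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
Take $M^2=1+8\xi\log d$ in \eqref{trunc}. Using \eqref{vol} with $\sigma=160$
and $2M\le Ce^{M^2/320}$, we get $\P(\rho_B>t)\le\max\{1,1/t\}\Phi(B)$ for
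\[
\Phi(B)=C^pd^{\xi/20}J(B)+\P(\|B'Z\|>M).
\]
Proposition~\ref{prop:J} gives $\int J\,d\nu_{d,p}\le\kappa(CD)^pd^{-\xi/k}$, and
we have $1/k-1/20\ge1/(k+1)$.

For the second term of $\Phi$, set $q=d(\theta_1^2+\dots+\theta_p^2)$. This is
the conditional mean, given $\theta$, of the $\chi^2_p$ variable
$d(V_1^2+\dots+V_p^2)$. Hence $\E e^{q/4}\le2^{p/2}$ by Jensen's inequality. For
fixed $z$, the law of $\|B'z\|^2$ under $\nu_{d,p}$ is that of $q\|z\|^2/d$. It
follows that
\[
\int\P(\|B'Z\|>M)\,d\nu_{d,p}(B)\le\P(\|Z\|^2>2d)+2^{p/2}e^{-M^2/8}
\le\kappa/d+2^{p/2}d^{-\xi}.
\]
Altogether, $\int\Phi\,d\nu_{d,p}\le\kappa(CD)^pd^{-2\zeta}$. Now take
$\G=\{\Phi\le d^{-\zeta}\}$ and use Markov's inequality.
\end{proof}

\section{Proofs for Section~\ref{sec:proof}}\label{app:B}

\begin{proof}[Proof of Lemma~\ref{lem:radial}]
Set $s=\|Z\|^2/d$, so that $\E|s-1|\le\kappa d^{-1/2}$. Given $Z$, we have
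$V'Z\sim N(0,s)$, and $\|V\|^2$ is the sum of $(V'Z)^2/(ds)$ and an independent
variable with mean $1-1/d$. Differentiating
$\E[e^{irV'Z}\mid Z]=e^{-r^2s/2}$ once and twice in $r$, we find for
$N=\E[\|V\|^{k/2}b]$ that
\begin{align*}
N&=\E\big[V'Z\,e^{irV'Z}\big]=ir\,\E\big[se^{-r^2s/2}\big]&&\text{if }k=2,\\
N&=\E\big[\big((V'Z)^2-\|V\|^2\big)e^{irV'Z}\big]
=\E\big[(s-1-r^2s^2+r^2s/d)\,e^{-r^2s/2}\big]&&\text{if }k=4.
\end{align*}
The derivatives of $se^{-r^2s/2}$ and $r^2s^2e^{-r^2s/2}$ with respect to $s$ are
$(1-x)e^{-x}$ and $(4x-2x^2)e^{-x}$, where $x=r^2s/2$. Both are bounded by an
absolute constant, and so is $r^2se^{-r^2s/2}$. Comparing with $s=1$ gives
$\big||N|-\mu\big|\le\kappa(1+r)d^{-1/2}$. By convexity and \eqref{weight},
\[
|N|^k\ge\mu^k-\kappa(1+r)\mu^{k-1}d^{-1/2}\ge\mu^k-\kappa\,d^{-1/2}w(r).
\]
On the other hand, the Cauchy--Schwarz and Jensen inequalities give
\[
|N|^k\le(\E\|V\|^k)^{k/2}\,\E|b|^k\le(1+2/d)^2\,\E|b|^k.
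\]
The claim follows because $(1+2/d)^{-2}\ge1-4/d$ and $\mu^k\le Cw(r)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
For $k=2$, we have $T=dW_{12}$ and $L=W_{12}-(W_{11}+W_{22})/2$. Hence
$|T|\le\sqrt d\,U$, $\E T=0$ and $\E TL=d\,\E W_{12}^2=1$.

For $k=4$, multiply out to obtain
\[
T=\sum_{S\subseteq\{1,2,3,4\}}(-1)^{|S|}T_S,\qquad
T_S=\trace\prod_{j\in S}Z_jZ_j',
\]
with factors in increasing order. Write $g=|S|$. Then $T_\emptyset=d$ and
$T_{\{j\}}=d(1+W_{jj})$. For $g\ge2$, we have $T_S=d^gG_S$, where $G_S$ is the
product of the $g$ entries of $W$ along the cycle through $S$. In all cases,
\begin{equation}\label{size}
|T_S|\le\big(\sqrt d\,(1+U)\big)^{\max\{g,2\}},
\end{equation}
which gives the bound on $|T|$.

Let $G=W_{12}W_{23}W_{34}W_{14}$. We show that every monomial $H$ of degree
$h\le4$ satisfies
\begin{equation}\label{mono}
\big|\E[TH]-\mathbf 1\{H=G\}\big|\le\kappa\,d^{-\xi}.
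\end{equation}
This proves the lemma, because each of the four factors of $G$ has coefficient
one in $L$, so that $G$ has coefficient $4!$ in $L^4$.

If $H$ does not involve some index $j$, then $\E[TH]=0$, because $T$ is linear
in the centered matrix $Z_jZ_j'-I_d$. So let $H$ involve all four indices. Then
$h\ge2$, and each term $\E[T_SH]$ falls under one of four cases.
\begin{itemize}
\item If $h>\max\{g,2\}$, then $|\E[T_SH]|\le\kappa d^{-1/2}$ by \eqref{size} and
$|H|\le(U/\sqrt d)^h$.
\item If $h=2$ and $g<4$, then $H$ is linear in each of $Z_1,\dots,Z_4$, and
$T_S$ does not depend on one of them. Hence $\E[T_SH]=0$.
\item If $h<g=4$, then $|\E[T_SH]|\le\beta d^{-\xi}$ by (b1)(c).
\item If $h=g\ge3$, then $G_S$ is a product of $g$ distinct entries. If
$H\ne G_S$, one of these entries is missing from $H$ and is a linear factor of
$G_SH$, so that $|\E[T_SH]|\le\beta d^{-\xi}$ by (b1)(b). If $H=G_S$, then $g=4$
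and $H=G$, since $H$ involves all four indices, and (b1)(b) gives
$|\E[T_SH]-1|\le\beta d^{-\xi}$.
\end{itemize}
Summing over $S$ gives \eqref{mono}.
\end{proof}

\end{document}
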